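\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[height=22cm, width=15.5cm, hmarginratio={1:1}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hcA}{\widehat{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tA}{\widetilde{A}}
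\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Weakly nonlocal bihamiltonian structures and F-CohFTs]
{Weakly nonlocal bihamiltonian structures of integrable systems associated to rank-$1$ F-CohFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, to all orders in the dispersion parameter, the double ramification (DR) hierarchies of rank-$1$ F-CohFTs that are bihamiltonian with respect to weakly nonlocal Poisson operators. Up to a shift and a rational factor, their $R$-matrices are the Hodge $R$-matrices with rational logarithmic derivative and certain quotients of Gamma functions. We find all the Poisson structures in each case. For operators of Mokhov--Ferapontov type, the answer consists of the local $2$-parameter family conjectured by Buryak, Xu and Yang and of a second $2$-parameter family, whose generic member has only one local Poisson structure. We also determine the weakly nonlocal bihamiltonian Hodge hierarchies.
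\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em Degasperis--Procesi (DP) equation}
\[
m_t=\frac14\,(v m_x+3v_x m),\qquad m=v-\e^2v_{xx},
\]
is bihamiltonian, like the Korteweg--de Vries (KdV) and Camassa--Holm (CH) equations. Its Poisson operators are \cite{DHH, HW}
\beq\label{DPops}
\p_x(1-\e^2\p_x^2)(4-\e^2\p_x^2),\qquad
m^{2/3}\p_x m^{1/3}(\p_x-\e^2\p_x^3)^{-1}m^{1/3}\p_x m^{2/3}.
\eeq
The second operator is not local. Its expansion in $\e$ consists of differential operators and the single term $-\frac19m_x\p_x^{-1}m_x$. An operator whose nonlocal part, or {\em tail}, is a finite sum $\sum c_{ij}W_i\p_x^{-1}W_j$ is called {\em weakly nonlocal} \cite{Fer, MN}. The simplest case, a tail proportional to $u_x\p_x^{-1}u_x$, goes back to Mokhov and Ferapontov \cite{MF}. Weakly nonlocal operators occur throughout soliton theory. For instance, all the higher Poisson operators of the KdV hierarchy are of this kind \cite{MN}.

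\medskip

Since the Witten--Kontsevich theorem \cite{Kont, Witten}, the moduli spaces of stable curves $\oM_{g,n}$ have been a source of integrable perturbations of the {\em Riemann--Hopf (RH) hierarchy} $u_{t_d}=\frac{u^d}{d!}u_x$. Every series
\[
R(z)=\exp\Bigl(\sum_{i\ge1}r_iz^i\Bigr),\qquad r_i\in\CC,
\]
defines a rank-$1$ F-cohomological field theory (F-CohFT) \cite{ABLR23}, and hence a {\em double ramification (DR) hierarchy} \cite{ABLR21, Bur}. These hierarchies were studied in \cite{BR}. When $R(z)R(-z)=1$, they are Miura equivalent to the {\em Hodge hierarchies} of \cite{BPS, DLYZ}. Hern\'andez Iglesias \cite{HI} recently proved that the Hodge hierarchies exhaust the $\tau$-symmetric Hamiltonian perturbations with nonzero dispersion. The Hodge hierarchies with a constant Poisson bracket were determined in \cite{BCMS}.

\medskip

Buryak, Xu and Yang \cite{BXY} asked which of these hierarchies carry two {\em local} Poisson structures. They proved that a Hodge hierarchy does so only for the class $\Lambda(2q)^2\Lambda(-q)$, where $\Lambda(z)=1+z\lambda_1+\dots+z^g\lambda_g$. For general $R$ they conjectured that there is exactly one such hierarchy for each pair $(r_1,r_2)$, and checked this through order $\e^{10}$. They also constructed a $2$-parameter family of bihamiltonian equations, which are DR hierarchies if a conjecture of Arsie, Lorenzoni and Moro holds. Finally, they predicted that the DP hierarchy comes from a rank-$1$ F-CohFT. A test for local structures cannot detect the pair \eqref{DPops}, so it is natural to ask the question for weakly nonlocal operators.

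\medskip

In this paper we answer that question completely and unconditionally. The answer is expressed through the series
\beq\label{defA}
A(\alpha):=\alpha^{1/2}R(1/\alpha),\qquad \tA(\alpha):=\alpha^{1/2}R(-1/\alpha).
\eeq
We first show that the DR hierarchy preserves exactly one pseudo-differential bivector for each function $\Phi(v)$. It is encoded by the operator $A(\p_v)\circ\Phi(v)\circ\tA(\p_v)$ in one variable (Theorem~\ref{thm:poly}). We then find when the tail of this operator is finite. The main result, Theorem~\ref{thm:main}, says that the hierarchy has two independent weakly nonlocal Poisson structures if and only if
\begin{itemize}
\item $A(\alpha+\gamma)\tA(\alpha)$ is a rational function for some $\gamma\in\CC$, and
\item either $A'(\alpha)/A(\alpha)$ is rational, or $A(\alpha+\beta)/A(\alpha)$ is rational for some $\beta\ne0$.
\end{itemize}
We solve these conditions explicitly. The solutions form families with arbitrarily many parameters, and each of the hierarchies has infinitely many compatible structures.

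\medskip

There are two applications. First, the Hodge hierarchy of a reduced product $\Lambda(p_1)\cdots\Lambda(p_m)$ is bihamiltonian in this sense exactly when $m$ is odd, $\sum 1/p_i=0$, and the $p_i$ are commensurable (Corollary~\ref{cor:Lambda}). Second, we list the hierarchies with two structures of Mokhov--Ferapontov type (Theorem~\ref{thm:MF}). For generic $(r_1,r_2)$ there are three of them. One is the local hierarchy conjectured in \cite{BXY}. The other two belong to a new $2$-parameter family, in which the DP parameters of \cite{BXY} appear.

\medskip

The paper is organized as follows. Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:poly} we describe the invariant operators of the DR hierarchies. In Section~\ref{sec:rat} we prove a rigidity theorem for rational pseudo-differential operators. The classification is obtained in Section~\ref{sec:class}. Section~\ref{sec:MF} treats the Mokhov--Ferapontov case.

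\medskip

\noindent{\bf Notation and conventions.}
\begin{itemize}
\item For a pseudo-differential operator $Q$ in $\p$, we write $Q_-$ for its part of negative order, $\res Q$ for the coefficient of $\p^{-1}$, and $Q^*$ for its formal adjoint.
\item A quotient $\prod_i\Gamma(\eta+a_i)/\Gamma(\eta+b_i)$ stands for its formal asymptotic series $\eta^{\sum(a_i-b_i)}(1+O(\eta^{-1}))$. A periodic series in $\eta^{-1}$ is constant, so this series is determined by its leading term and its difference equation.
\end{itemize}

\section{Preliminaries on weakly nonlocal Poisson operators}\label{sec:prelim}

\subsection{Weakly nonlocal operators}

Let $\cS(u)$ be the ring of holomorphic functions on a disk $B\subset\CC$, which we are free to shrink. In Section~\ref{sec:poly} we also use $\cS(u)=\CC[[u]]$. With $u_k=\p_x^ku$, put
\[
\cA:=\cS(u)[u_1,u_2,\dots],\qquad \hcA:=\cA[[\e]],\qquad \Psi:=\cA((\p_x^{-1}))[[\e]].
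\]
Let $\cA^\circ$, $\hcA^\circ$, $\Psi^\circ$ be the analogous rings with $u_1$ inverted. We set $\deg u_k=k$, $\deg\p_x=1$ and $\deg\e=-1$. For $X\in\hcA^\circ$, let $D_X:=\sum_k(\p_x^kX)\frac{\p}{\p u_k}$ and $\ell_X:=\sum_k\frac{\p X}{\p u_k}\p_x^k$.

\begin{Def}
An operator $\cP\in\Psi$ of degree $1$ is {\em weakly nonlocal} if
\[
\cP_-=\sum_{i,j=1}^Nc_{ij}W_i\,\p_x^{-1}W_j,\qquad c_{ij}=c_{ji}\in\CC,\quad W_i\in\hcA,\quad \deg W_i=1.
\]
It is of {\em Mokhov--Ferapontov (MF) type} if $\cP_-=\kappa\,u_1\p_x^{-1}u_1$ with $\kappa\in\CC$, and {\em local} if $\cP_-=0$. It is {\em Poisson} if it is skew-adjoint and satisfies the Jacobi identity \cite{DSK, MN}.
\end{Def}

An equation $u_t=X$ is {\em Hamiltonian} with respect to $\cP$ if $X=\cP(\delta H/\delta u)$ for a local functional $H$. This means that each $W_j\,\delta H/\delta u$ is a total derivative and that the equality holds for some choice of primitives. We then call $\cP$ a {\em Poisson structure} of the equation. We use three standard facts.
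\begin{itemize}
\item[(P1)] With one dependent variable, every operator
\[
\Phi(u)\p_x+\tfrac12\Phi'(u)u_1+\sum c_{ij}f_i(u)u_1\,\p_x^{-1}f_j(u)u_1,\qquad c_{ij}=c_{ji},
\]
is Poisson. Indeed, the conditions of Ferapontov \cite{Fer} are empty in dimension one.
\item[(P2)] The Jacobi identity is a property of the $\lambda$-bracket on the differential algebra and does not depend on the choice of a generator \cite{DSK}. So it is preserved by substitutions $u=v+O(\e)\in\hcA^\circ$, which act by $\cP\mapsto\ell_u\cP\ell_u^*$.
\item[(P3)] A Hamiltonian flow preserves its Poisson operator \cite{DSK, MN}:
\beq\label{inv}
D_X(\cP)=\ell_X\cP+\cP\ell_X^*.
\eeq
\end{itemize}
We call any $\cP\in\Psi^\circ$ satisfying \eqref{inv} {\em invariant}. This property is also preserved by substitutions.

\subsection{Invariant operators of a perturbed RH equation}

We identify $\p_v$ with $v_1^{-1}\p_x$. This makes $\cS(v)((\p_v^{-1}))$ a subalgebra of $\Psi^\circ$. The first part of the next lemma is a case of the quasi-triviality theorem of Liu and Zhang \cite{LZ}.

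\begin{lem}\label{lem:quasi}
Let $X=uu_1+O(\e^2)\in\hcA$ have degree $1$.
\begin{enumerate}
\item There is a substitution $u=v+O(\e^2)\in\hcA^\circ$ of degree $0$ that turns $u_t=X$ into $v_t=vv_1$. If $X-uu_1$ does not depend on $u$, then $u-v$ can be chosen independent of $v$. Let $\cL:=\sum_k\frac{\p u}{\p v_k}\p_x^k$.
\item A symmetry $f(u)u_1+O(\e)$ of degree $1$ equals $X_f:=\cL(f(v)v_1)$. A conserved quantity $H=\int(g(u)+O(\e))dx$ of degree $0$ satisfies $\cL^*(\delta H/\delta u)=g'(v)$.
\item The invariant operators of degree $1$ in $\Psi^\circ$ are exactly
\[
\cP[L]:=\cL\circ v_1L\circ\cL^*,\qquad L\in\cS(v)((\p_v^{-1})).
\]
In particular, such an operator is determined by its value at $\e=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivation $\nabla:=D_{vv_1}-v\p_x$ kills $v$ and commutes with $\p_v$. Put $\xi_n:=\p_v^{n-1}(v_1^{-1})$. Then $\cA^\circ=\cS(v)[\xi_1^{\pm1},\xi_2,\xi_3,\dots]$, every $\xi_n$ has degree $-1$, and $\nabla=-\p/\p\xi_1$. Two facts follow. A homogeneous element of nonnegative degree killed by $\nabla$ lies in $\cS(v)$. An element of degree $k\ge2$ contains only the powers $\xi_1^j$ with $j\le-2$, so it lies in the image of $\nabla$.

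Suppose that the equation has been brought to the form $v_t=vv_1+\e^kv_1b+O(\e^{k+1})$ with $k\ge2$. The substitution $v\mapsto v+\e^kv_1a$ replaces $b$ by $b-\nabla a$, so $b$ can be removed. If $b$ does not depend on $v$, neither need $a$. This proves (1).

In the variable $v$, a symmetry $v_1a$ and a variational derivative $a=\delta H/\delta v$ of a conserved quantity both satisfy $\nabla a=0$ with $\deg a=0$. This proves (2).

For (3), write an operator in the variable $v$ as $\cP=v_1\sum_ja_j\p_v^j$ with $\deg a_j=0$. Condition \eqref{inv} reads $D_{vv_1}(\cP)-[v\p_x,\cP]=v_1\cP$. The derivation $D_{vv_1}-\operatorname{ad}(v\p_x)$ acts on functions as $\nabla$, kills $\p_v$, and sends $v_1$ to $v_1^2$. So the condition is $\nabla a_j=0$ for all $j$.
\end{proof}

\subsection{F-CohFTs and their hierarchies}

We recall the F-CohFT $\{R.c^\triv_{g,n+1}\}$ from \cite[Section~4]{ABLR23}, following \cite[Section~2.3]{BRR}. It is a sum over stable trees rooted at the first leg, weighted by the inverse order of the automorphism group. The root leg carries $R(-\psi)$ and the other legs carry $R^{-1}(\psi)$. An edge carries
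\[
\frac{1-R^{-1}(\psi)R(-\psi')}{\psi+\psi'},
\]
where $\psi$ belongs to the half-edge nearer to the root. A vertex carries the trivial F-CohFT translated by $z(1-R^{-1}(z))$. Define the potentials
\[
\cF^R_a(t):=\sum_{g,n}\frac{\e^{2g}}{n!}\sum_{d_1,\dots,d_n\ge0}t_{d_1}\cdots t_{d_n}\int_{\oM_{g,n+1}}R.c^\triv_{g,n+1}\,\psi_1^a\prod_{i=1}^n\psi_{i+1}^{d_i},\qquad a\ge0.
\]
We need only the following properties of the associated DR hierarchy.
\begin{itemize}
\item[(D1)] Its first flow is $u_{t_1}=uu_1+O(\e^2)$, and the correction terms do not depend on $u$ \cite[Theorem~4.4]{BR}.
\item[(D2)] For all $f,g\in\cS(u)$ it has a symmetry $X_f\in\hcA$ and a conserved quantity $\int(g(u)+O(\e))dx$ with density in $\hcA$. The conserved quantities are preserved by all the flows $X_f$ \cite[Lemma~3.1]{BXY}.
\item[(D3)] The derivatives $\p w/\p t_d$ of $w=\p\cF_0^R/\p t_0$ are differential polynomials in $w$ with respect to $x=t_0$. They form the {\em Dubrovin--Zhang (DZ) hierarchy}. Over $\cS=\CC[[u]]$ it is related to the DR hierarchy by a Miura transformation $w=u+O(\e^2)$. This is \cite[Theorem~4.10]{BS}, whose hypothesis was proved in \cite{BLS, BSS}. For $R=1$ both hierarchies are the KdV hierarchy.
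\end{itemize}

By a Poisson structure of the DR hierarchy we mean one of its first flow. The hierarchy is {\em weakly nonlocal bihamiltonian} if, on some disk $B$, it has two linearly independent compatible weakly nonlocal Poisson structures.

\begin{lem}\label{lem:wnl}
Every weakly nonlocal Poisson structure of the DR hierarchy is an operator $\cP[L]$ such that
\beq\label{finiteL}
\cP[L]\in\Psi,\qquad L=\Phi\p_v+\tfrac12\Phi'+\sum_{i,j=1}^Nc_{ij}f_i\,\p_v^{-1}f_j,\qquad c_{ij}=c_{ji}.
\eeq
Conversely, the operators satisfying \eqref{finiteL} are pairwise compatible weakly nonlocal Poisson operators, with tails $\sum c_{ij}X_{f_i}\p_x^{-1}X_{f_j}$. If $\Phi$ has no zeros, then every flow $X_f$ is Hamiltonian with respect to $\cP[L]$.
\end{lem}

\begin{proof}
A Poisson structure equals some $\cP[L]$ by (P3) and Lemma~\ref{lem:quasi}. The form of $L$ is read off at $\e=0$.

Conversely, assume \eqref{finiteL}. Since $\p_v^{-1}=\p_x^{-1}v_1$, the operator $v_1L$ is as in (P1). So $\cP[L]$ is Poisson by (P2). The formula for the tail follows from $(\cL\,a\p_x^{-1}b\,\cL^*)_-=\cL(a)\p_x^{-1}\cL(b)$. Condition \eqref{finiteL} is stable under linear combinations, which gives compatibility.

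Given $f$, solve the linear system of ODEs
\[
\Phi h'+\tfrac12\Phi'h+\sum c_{ij}f_ih_j=f,\qquad h_j'=f_jh.
\]
Let $H$ be the conserved quantity from (D2) with $g'=h$. The expressions $X_{f_j}\,\delta H/\delta u$ are total derivatives by (D2). With the primitives corresponding to the $h_j$, Lemma~\ref{lem:quasi}(2) gives $\cP[L](\delta H/\delta u)=\cL(v_1Lh)=X_f$.
\end{proof}

\section{Invariant operators of the DR hierarchies for rank-$1$ F-CohFTs}\label{sec:poly}

In this section we determine when $\cP[L]$ has no poles at $u_1=0$. With the notation \eqref{defA}, put
\[
L_\Phi:=A(\p_v)\circ\Phi(v)\circ\tA(\p_v),\qquad \cP_\Phi:=\cP[L_\Phi].
\]
The operator $L_\Phi$ involves only integer powers of $\p_v$.

\begin{thm}\label{thm:poly}
For the DR hierarchy of $\{R.c^\triv_{g,n+1}\}$, the operator $\cP[L]$ belongs to $\Psi$ if and only if $L=L_\Phi$ for some $\Phi\in\cS(v)$.
\end{thm}

We have $L_{e^{\beta v}}=e^{\beta v}A(\p_v+\beta)\tA(\p_v)$, and $A(\alpha+\beta)\tA(\alpha)$ is an odd series in $\alpha+\beta/2$. The coefficients of $L_\Phi$ are constant linear combinations of derivatives of $\Phi$, so identities for $L_\Phi$ can be checked on exponentials. It follows that $L_\Phi$ is skew-adjoint and that
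\beq\label{expansion}
L_\Phi=\Phi\p_v+\tfrac12\Phi'-\tfrac18\bigl(\Phi''+8r_1\Phi'-16r_2\Phi\bigr)\p_v^{-1}+\cdots.
\eeq

\begin{rmk}
The parameters of \cite{BXY} are $a_2=r_1/60$ and $b_2=r_2/48$. The vanishing of the coefficient of $\p_v^{-1}$ in \eqref{expansion} is the equation $768b_2\Phi-480a_2\Phi'-\Phi''=0$, which was found there by a direct computation at order $\e^4$.
\end{rmk}

By (D1) and Lemma~\ref{lem:quasi}(1), each coefficient of $\cP[L]$ is a finite linear combination, over $\CC[u_1^{\pm1},u_2,\dots]$, of derivatives of the coefficients of $L$. So both conditions of the theorem are invariant under translations of $v$ and can be checked on Taylor series. In the rest of this section we therefore take $\cS(u)=\CC[[u]]$. By (D3), we may replace the DR hierarchy by the DZ hierarchy. We will reduce the theorem to the KdV case using the Givental action, a strategy used for polynomiality questions in \cite{BPS}.

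\subsection{The KdV case}

\begin{lem}\label{lem:KdV}
Theorem~\ref{thm:poly} holds for $R=1$.
\end{lem}

\begin{proof}
Here $X=uu_1+\frac{\e^2}{12}u_3$. By Lemma~\ref{lem:quasi}(3), the two local structures of KdV are
\[
\cP[\p_v]=\p_x,\qquad \cP[v\p_v+\tfrac12]=u\p_x+\tfrac12u_1+\tfrac{\e^2}8\p_x^3.
\]
For every $L$ we have
\beq\label{conj}
\cP[L]\,\p_x^{-1}=(\cL v_1)\circ L\p_v^{-1}\circ(\cL v_1)^{-1}.
\eeq
Let $\cR:=\cP[v\p_v+\frac12]\,\p_x^{-1}\in\Psi$. Under \eqref{conj} it corresponds to $\p_v^{1/2}v\,\p_v^{-1/2}$. Hence $\cP_{v^n}=\cR^n\p_x\in\Psi$. A coefficient of $\cP_\Phi$ is a finite sum $\sum_jc_j\Phi^{(j)}(u)$, where $c_j\in\CC[u_1^{\pm1},u_2,\dots]$ does not depend on $\Phi$. Taking $\Phi=1,v,v^2,\dots$ shows that every $c_j$ is a polynomial. So $\cP_\Phi\in\Psi$ for all $\Phi$.

Conversely, let $\cP[L]\in\Psi$ and put $C:=[\cR,\cP[L]\p_x^{-1}]$. By \eqref{inv},
\beq\label{receq}
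D_X(C)=\bigl[u\p_x+u_1+\tfrac{\e^2}{12}\p_x^3,\,C\bigr].
\eeq
Let $I\subset\Psi$ consist of the operators whose coefficients vanish at $u_1=u_2=\dots=0$. The quotient $\Psi/I$ is commutative, so $C\in I$. Suppose that $C\ne0$, and let $N\ge1$ be the least number of factors $u_k$, $k\ge1$, in a monomial of $C$. Encode the part with $N$ factors by its symbol $c\neq0$, replacing $u_{k_1}\cdots u_{k_N}\p_x^j$ by the symmetrization of $p_1^{k_1}\cdots p_N^{k_N}p^j$ in $p_1,\dots,p_N$.

Consider the part of \eqref{receq} with $N$ factors. The terms coming from $uu_1$ either cancel against $u[\p_x,C]$ or have more factors. So do the terms in which a function of $u$ is differentiated. What remains is
\[
\bigl(p_1^3+\dots+p_N^3+p^3-(p_1+\dots+p_N+p)^3\bigr)\,c=0,
\]
a contradiction. Thus $C=0$. By \eqref{conj}, the operator $\p_v^{-1/2}L\p_v^{-1/2}$ commutes with $v$, so it is a function $\Phi(v)$.
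\end{proof}

\subsection{A residue criterion}

Consider an equation as in Lemma~\ref{lem:quasi}, and let
\[
\cV:=e^{\alpha u}\,\cA^\circ((\alpha^{-1}))[[\e]].
\]
This space does not change if $u$ is replaced by $u+O(\e)$, for instance by $v$. A sequence in $\cV$ tends to zero if, for each $k$, the $\alpha$-degree of the coefficient of $\e^k$ tends to $-\infty$. We give $\Psi^\circ$ the analogous topology, using the order in $\p_x$. The {\em leading term} of $m\in\cV$ is the term of highest $\alpha$-degree in $m|_{\e=0}$.

Derivations of $\hcA^\circ$ act on $\cV$. The action of $\p_x$ is invertible because $u_1$ is, so $\cV$ is a $\Psi^\circ$-module. Put
\[
X(\alpha):=\cL(v_1e^{\alpha v})=\sum_{n\ge0}\alpha^nX_{v^n/n!},\qquad Y(\alpha):=(\cL^*)^{-1}e^{\alpha v}.
\]
The leading term of $\p_x^nX(\alpha)$ is $u_1^{n+1}\alpha^ne^{\alpha u}$. Hence $Q\mapsto QX(\alpha)$ is a homeomorphism from $\Psi^\circ$ to $\cV$, and
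\[
\cN:=\Psi\,X(\alpha)
\]
is a closed $\hcA$-submodule of $\cV$.

For $m,m'\in\cV$, let $\langle m,m'\rangle\in\hcA^\circ$ be the coefficient of $\alpha^{-1}$ in $m(\alpha)m'(-\alpha)$. For $L=\sum_na_n(v)\p_v^n$, define an operator on $\cV$ by
\[
L^\flat:=\sum_n\alpha^na_n(\p_\alpha),\qquad a(\p_\alpha)(e^{\alpha u}m):=e^{\alpha u}\sum_{j\ge0}\frac{a^{(j)}(u)}{j!}\,\p_\alpha^jm.
\]
The operator $a(\p_\alpha)$ commutes with $\Psi^\circ$ and does not change if $u$ is replaced by $u+O(\e)$. This is clear for polynomial $a$. It follows for all $a$, since each coefficient involves finitely many derivatives of $a$. Also $L^\flat e^{\alpha v}=Le^{\alpha v}$, and $e^{\alpha v}$ generates $\cV$ over $\Psi^\circ$. Therefore, for series $b,c$ with constant coefficients,
\beq\label{flat}
\bigl(b(\p_v)\,L\,c(\p_v)\bigr)^\flat=c(\alpha)\,L^\flat\,b(\alpha).
\eeq

\begin{lem}\label{lem:crit}
We have $\cP[L]\in\Psi$ if and only if $\langle\cN,L^\flat\cN\rangle\subset\hcA$.
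\end{lem}

\begin{proof}
We use a form of the residue lemma of KP theory \cite{Dickey}. For $Q=\sum q_i\p_v^i$ and $Q'=\sum q'_j\p_v^j$ in $\Psi^\circ$,
\[
\langle Qe^{\alpha v},Q'e^{\alpha v}\rangle=\sum_{i+j=-1}(-1)^jq_iq'_j=\res\bigl(Qv_1^{-1}Q'^*\bigr),
\]
where the residue and the adjoint are taken with respect to $\p_x$. Hence $\langle QX(\alpha),Q'Y(\alpha)\rangle=\res(QQ'^*)$. Since $L^\flat X(\alpha)=\cP[L]\,Y(\alpha)$, we get
\[
\langle QX(\alpha),L^\flat Q'X(\alpha)\rangle=\res\bigl(Q\,\cP[L]^*Q'^*\bigr).
\]
These residues lie in $\hcA$ for all $Q,Q'\in\Psi$ exactly when $\cP[L]\in\Psi$.
\end{proof}

The pairing and the operator $L^\flat$ do not involve the derivation $\p_x$. This is essential, because the Givental action changes the direction of $x$.

\subsection{The Givental action on $\cN$}

Let $u$, $X(\alpha)$, $\cN$ refer to the KdV hierarchy, and let $w$, $X^R(\alpha)$, $\cN^R$ refer to the DZ hierarchy of $\{R.c^\triv_{g,n+1}\}$.

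\begin{prop}\label{prop:lattice}
There is an isomorphism between the algebras $\hcA$ in the variables $w$ and $u$, with $w=u+O(\e^2)$ and $w_1=u_1+O(\e^2)$, under which $R(1/\alpha)\,\cN^R=\cN$.
\end{prop}

\begin{proof}
{\em Step 1: the action on the potentials is linear.} For the action of the F-Givental group on potentials, see also \cite{ABLR23, BGU}; the formulation below follows Givental's picture \cite{Giv}.

Let $\cF_a(T)$ be the potentials for $R=1$, in times $T_0,T_1,\dots$. By dimension counting they lie in the ring
\[
\cT:=\CC[T_2,T_3,\dots][[T_0,T_1,\e]],
\]
belong to the ideal $(T_0^2,\e^2)$, and tend to zero as $a\to\infty$ in the $(T_0,T_1,\e)$-adic topology. Write $\cF[\sum p_a\psi^a]:=\sum p_a\cF_a$, $T(z):=\sum T_kz^k$ and $t(z):=\sum t_kz^k$. Cutting the trees at the root vertex gives $\cF^R_a(t)=\cF[\psi^aR(-\psi)](T)$, where
\beq\label{fixed}
T(z)=z\bigl(1-R^{-1}(z)\bigr)+R^{-1}(z)t(z)+\cF\Bigl[\frac{1-R^{-1}(z)R(-\psi)}{z+\psi}\Bigr](T).
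\eeq
The three terms account for the translation legs, the marked legs and the subtrees attached to a vertex. A vertex that would be unstable without its translation legs contributes zero by dimension. Modulo $(T_0^2,\e^2)$, relation \eqref{fixed} is affine and triangular, so it is an invertible change of variables in $\cT$.

Let $\cH$ be the ring of series $\sum_{n\in\ZZ}h_n\alpha^n$ with $h_n\in\cT$ and $h_n\to0$ as $n\to+\infty$. Put $z=1/\alpha$ and
\[
\cJ:=T(z)-z+\sum_{a\ge0}\cF_a(-z)^{-a-1},\qquad \cJ^R:=t(z)-z+\sum_{a\ge0}\cF^R_a(-z)^{-a-1}.
\]
Multiplying \eqref{fixed} by $R(z)$ and using
\[
\frac{R(z)}{-z-\psi}=\frac{R(-\psi)}{-z-\psi}+\frac{R(-\psi)-R(z)}{z+\psi},
\]
we obtain $\cJ^R=R(1/\alpha)\cJ$ in $\cH$.

\smallskip

{\em Step 2: tangent and conormal vectors.} Put $\p_b:=\p/\p T_b$, $\Omega_{ab}:=\p_b\cF_a$ and
\[
\tau_b:=\p_b\cJ=\alpha^{-b}+\sum_{a\ge0}\Omega_{ab}(-\alpha)^{a+1},\qquad \nu_a:=(-1)^a\alpha^{-a-1}+\sum_{b\ge0}\Omega_{ab}\alpha^b.
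\]
Let $\mathsf T$ be the set of all sums $\sum_bc_b\tau_b$ with $c_b\in\cT$. An element of $\mathsf T$ is determined by its terms of degree $\le0$ in $\alpha$. Call two elements of $\cH$ orthogonal if their product has zero constant term. Each $\nu_a$ is orthogonal to $\mathsf T$, and an element orthogonal to $\mathsf T$ is determined by its terms of degree $<0$.

Define $\tau^R_b$, $\nu^R_a$, $\mathsf T^R$ in the same way from $\cF^R_a$ and $D_b:=\p/\p t_b$. They have the same properties, and $\mathsf T^R=R(1/\alpha)\mathsf T$ by Step~1.

The substitution $u_k=\p_0^k\Omega_{00}$ embeds $\hcA^\circ$ into $\cT$ and $\cV$ into $\cH$. The $\Omega_{ab}$ are the KdV two-point functions. They are symmetric in $a,b$, they are differential polynomials of degree $0$, and they are homogeneous of weight $a+b+1$ when $\e^2$ and all $u_k$ have weight $1$. They satisfy $\p\Omega_{ab}/\p u=\Omega_{a-1,b}+\Omega_{a,b-1}+\delta_{a0}\delta_{b0}$. Hence
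\beq\label{gen}
\sum_{a\ge0}\nu_a\beta^a=e^{(\alpha+\beta)u}\Bigl(\frac1{\alpha+\beta}+\widetilde\Omega\Bigr),\qquad \widetilde\Omega\in\e^2\,\CC[u_1,u_2,\dots][\alpha,\beta][[\e]].
\eeq
We pass to the frame centered at $u$:
\[
\tp_n:=\sum_{k=0}^n\frac{(-u)^{n-k}}{(n-k)!}\p_k,\qquad \ttau_n:=\tp_n\cJ,\qquad \tnu_n:=\sum_{k=0}^n\frac{(-u)^{n-k}}{(n-k)!}\nu_k.
\]
By symmetry, $\ttau_n(\alpha)=-\alpha\,\tnu_n(-\alpha)$. So \eqref{gen} gives
\[
e^{-\alpha u}\tnu_n=(-1)^n\alpha^{-n-1}+O(\e^2),\qquad e^{\alpha u}\ttau_n=\alpha^{-n}+\alpha\,O(\e^2).
\]
Both remainders $O(\e^2)$ lie in $\cB_\alpha:=\CC[u_1,u_2,\dots][\alpha][[\e]]$ and tend to zero $\e$-adically as $n\to\infty$.

Let $\cB:=\CC[u_1,u_2,\dots][[\e]]$. Solving order by order in $\e$, we find $m_n,c_n\in\cB$ with $m_0,c_0=1+O(\e^2)$ such that
\begin{align*}
R(1/\alpha)\sum_nm_ne^{\alpha u}\ttau_n&\in1+\alpha\,\e^2\cB_\alpha,\\
R(1/\alpha)^{-1}\sum_nc_ne^{-\alpha u}\tnu_n&\in\alpha^{-1}+\e^2\cB_\alpha.
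\end{align*}
At $\e=0$ the $m_n$ and $c_n$ are constants. Multiply the first relation by $e^{-\alpha u}$. The result lies in $\mathsf T^R$ and its part of degree $\le0$ is $1$, so it equals $\tau^R_0$. Multiply the second relation by $e^{\alpha u}$. The result is orthogonal to $\mathsf T^R$ and its part of degree $<0$ is $\alpha^{-1}$, so it equals $\nu_0^R$. Thus
\beq\label{D0}
D_0=\sum_{n\ge0}m_n\tp_n,\qquad R(1/\alpha)\,\nu^R_0=\sum_{n\ge0}c_n\tnu_n.
\eeq
The coefficient of $\alpha$ in $\tau_0^R$ is $-w$. Hence $w\in u+\e^2\cB$.

\smallskip

{\em Step 3: the isomorphism.} The element $\tp_nu_k$ is the coefficient of $\alpha^n$ in $e^{-\alpha u}\p_0^kX(\alpha)$, and $X(\alpha)=\p_0\nu_0$. So $\tp_nu_k\in\cB$, and it tends to zero $\e$-adically as $n\to\infty$. Modulo $\e^2$ and for $n\ge1$, it is a polynomial in $u_1,\dots,u_k$, which vanishes for $k=0$. By \eqref{D0}, $D_0$ is a derivation of $\hcA$. Modulo $\e^2$ we have $w_1=D_0w\equiv u_1$ and
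\[
w_k=D_0^kw\equiv u_k+(\text{a polynomial in }u_1,\dots,u_{k-1}).
\]
So the jets of $w$ and of $u$ generate the same subalgebras $\hcA\subset\hcA^\circ\subset\cT$. This is the required isomorphism. The $x$-derivative of the DZ hierarchy is $D_0$, and
\[
X^R(\alpha)=\sum_{n\ge0}\alpha^nD_nw=D_0\nu^R_0.
\]

\smallskip

{\em Step 4: comparison of $\cN^R$ and $\cN$.} We have $\p_0\nu_a=\sum_b\alpha^b\p_b\Omega_{a0}=\ell_{\Omega_{a0}}X(\alpha)$. So all $\nu_a$ and $\tnu_a$ lie in $\cN$. Since $\tnu_a\to0$ in $\cV$ and $\cN$ is closed, \eqref{D0} shows that
\[
\mathsf e:=R(1/\alpha)\nu_0^R\in\cN.
\]
Its leading term is $\alpha^{-1}e^{\alpha u}$.

The KdV flows commute, so $\p_jX(\alpha)=\ell_{\p_ju}X(\alpha)$. Hence every $\p_j$ preserves $\cN$. The sum $\sum m_n\tp_n$ converges on each element of $\cV$ by Step~3, so $D_0\cN\subset\cN$. Put $E:=(\p_0-D_0)\p_0^{-1}$. Since $(\p_0-D_0)u=O(\e^2)$, the operator $E$ either lowers the $\alpha$-degree of a term or raises its order in $\e$ without raising the $\alpha$-degree. Therefore $D_0^{-1}=\p_0^{-1}\sum_{j\ge0}E^j$ converges and preserves $\cN$.

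It follows that the elements
\[
D_0^{n+1}\mathsf e=R(1/\alpha)\,D_0^nX^R(\alpha),\qquad n\in\ZZ,
\]
lie in $\cN$. They have leading terms $u_1^{n+1}\alpha^ne^{\alpha u}$ and tend to zero as $n\to-\infty$. So they equal $Q_nX(\alpha)$, where $Q_n\in\Psi$, the operator $Q_n|_{\e=0}$ is monic of order $n$, and $Q_n\to0$ as $n\to-\infty$. Such operators form a topological $\hcA$-basis of $\Psi$. Hence the closed $\hcA$-span of these elements is $\cN$. By definition, it is also $R(1/\alpha)\cN^R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Write $L=R(\p_v^{-1})\,L_0\,R(-\p_v^{-1})$. By \eqref{flat} and Proposition~\ref{prop:lattice},
\[
\langle\cN^R,L^\flat\cN^R\rangle=\bigl\langle R(1/\alpha)\cN^R,\,L_0^\flat R(1/\alpha)\cN^R\bigr\rangle=\langle\cN,L_0^\flat\cN\rangle.
\]
By Lemmas~\ref{lem:crit} and~\ref{lem:KdV}, we have $\cP[L]\in\Psi$ if and only if $L_0=\p_v^{1/2}\Phi\,\p_v^{1/2}$ for some $\Phi$.
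\end{proof}

\section{Rational conjugates of functions}\label{sec:rat}

In this section we study when the tail of $L_\Phi$ is finite. We write $\p=\p_v$ and $A=A(\p)$.

Let $\cK$ be the field of meromorphic functions on $B$. An operator $L\in\cK((\p^{-1}))$ is {\em rational} if $ML$ is a differential operator for some monic $M\in\cK[\p]$. Rational operators form a skew field. If $L_-=\sum_{i=1}^Nf_i\p^{-1}g_i$, then $L$ is rational: take $M$ annihilating the $f_i$. Conversely, by variation of constants, a rational operator has a finite tail on any disk where the coefficients of $M$ and $ML$ are holomorphic.

Rationality means that the operators $(\p^jL)_-$, $j\ge0$, are linearly dependent over $\cK$. So it is not affected by shrinking $B$. For an operator with constant coefficients it means that $L\in\CC(\p)$.

Define
\[
F_A:=\{r\in\cK\mid ArA^{-1}\text{ is rational}\},\qquad H_A:=\{\Phi\in\cK\mid L_\Phi\text{ is rational}\}.
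\]
Then $F_A$ is a field. Both sets are closed under differentiation, because $\p$ commutes with $A$ and $\tA$. From $AvA^{-1}=v+A'(\p)/A(\p)$ and $Ae^{\beta v}=e^{\beta v}A(\p+\beta)$ we get
\beq\label{tests}
\begin{aligned}
v\in F_A&\iff A'(\alpha)/A(\alpha)\in\CC(\alpha),\\
e^{\beta v}\in F_A&\iff A(\alpha+\beta)/A(\alpha)\in\CC(\alpha),\\
e^{\gamma v}\in H_A&\iff A(\alpha+\gamma)\tA(\alpha)\in\CC(\alpha).
\end{aligned}
\eeq
The next theorem shows that no other functions occur. It assumes no convergence of $A$. Step~3 of its proof is in the spirit of Weierstrass's theorem on algebraic addition formulas.

\begin{thm}\label{thm:field}
For every $A(\alpha)\in\alpha^{1/2}(1+\alpha^{-1}\CC[[\alpha^{-1}]])$, the field $F_A$ is $\CC$, or $\CC(v)$, or $\CC(e^{\beta v})$ for some $\beta\ne0$.
\end{thm}

\begin{proof}
Let $r\in F_A$ be nonconstant. Then $MAr=NA$, where $M=\sum_{i=0}^nb_i\p^i$ and $N=\sum_{i=0}^nc_i\p^i$ with $b_n=1$ and $c_n=r$. Choose a disk $U\subset B$ on which all $b_i$, $c_i$ are holomorphic and $r$ is injective.

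\smallskip

{\em Step 1: a functional equation.} To an operator $\sum_sa_s(v)\p^s$ with $s\in\frac12+\ZZ$, associate the formal kernel $\sum_sa_s(v)\zeta^{-s-1}/\Gamma(-s)$. By the Leibniz rule, composing the operator on the right with $r$ multiplies its kernel by $r(v-\zeta)$. Let $k(\zeta)\in\zeta^{-3/2}\CC[[\zeta]]$ be the kernel of $A$. Its leading coefficient is nonzero, and the kernel of $\p^iA$ is $k^{(i)}$. Thus
\beq\label{ODE}
\sum_{i=0}^n\bigl(c_i(v)-r(v-\zeta)\,b_i(v)\bigr)k^{(i)}(\zeta)=0\qquad\text{for all }v\in U.
\eeq
The same holds with $\p^jM$ and $\p^jN$ in place of $M$ and $N$.

Let $W_m$ be the span of $k,k',\dots,k^{(m-1)}$. It has dimension $m$. Put $W:=\bigcup_mW_m$. Fix $v\in U$ and let $s:=r(v-\zeta)\in\CC[[\zeta]]$. The identities above show that $s$ maps a subspace of finite codimension in $W$ into $W$. They also give $sW_m\subset W_m+sW_n$ for $m\ge n$, so
\beq\label{small}
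\dim(W_m+sW_m)\le m+n.
\eeq

\smallskip

{\em Step 2: $F_A$ is the function field of a curve.} Consider the multiplication map from $\CC(s)\otimes_\CC(W_m+sW_m)$ onto $\CC(s)W_m$. Its kernel contains $s\otimes e-1\otimes se$ for $e\in W_m$. Since $s$ is transcendental over $\CC$, these elements span an $m$-dimensional space over $\CC(s)$. By \eqref{small}, $\dim_{\CC(s)}\CC(s)W\le n$.

Choose $W^0\subset W$ of finite codimension so that $E:=\CC(s)W^0$ has the least possible dimension over $\CC(s)$. Then $E\neq0$. Put
\[
\FF:=\{\tilde s\in\CC((\zeta))\mid\tilde sE\subset E\}.
\]
This domain embeds in $E$ as a $\CC(s)$-vector space. So it is a field, and $[\FF:\CC(s)]\le n$.

Suppose that $\tilde s\in\CC((\zeta))$ maps a subspace of finite codimension in $W$ into $W$. Then $W^1:=W^0\cap\tilde s^{-1}W^0$ has finite codimension in $W$. By minimality $\CC(s)W^1=E$, so $\tilde s\in\FF$. By Step~1, it follows that $\tilde r(v'-\zeta)\in\FF$ for every $\tilde r\in F_A$ and every $v'$ outside a discrete set depending on $\tilde r$.

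Given finitely many elements of $F_A$, we can take $v'=v$ generic. So they generate an extension of $\CC(r)$ of degree at most $n$. Hence $[F_A:\CC(r)]\le n$, and $F_A$ is the function field of a compact Riemann surface $\Sigma$.

\smallskip

{\em Step 3: the form $dv$ has no zeros.} Fix $\FF$ as above, and let $\Sigma'$ be its Riemann surface. Since $F_A$ is finitely generated, we can shrink $U$ so that for every $v'\in U$ the substitution $v=v'-\zeta$ embeds $F_A$ into $\FF$. We get nonconstant maps $\varphi_{v'}\colon\Sigma'\to\Sigma$. They are pairwise distinct, since $r$ is injective on $U$.

Let $\omega:=dr/r'$, a meromorphic form on $\Sigma$. Every form $\varphi_{v'}^*\omega$ has the expansion $-d\zeta$ in $\CC((\zeta))d\zeta$. So all these forms are equal to one form $\omega'$.

Suppose that $\omega$ vanishes at a point $q$. Each $\varphi_{v'}^{-1}(q)$ is a nonempty set of zeros of $\omega'$. So infinitely many $\varphi_{v'}$ send the same point $q'$ to $q$. Choose local coordinates $y$ at $q$ and $y'$ at $q'$ with $\omega=d(y^l)$ and $\omega'=d(y'^{\,l'})$. Each of these maps satisfies $y^l=y'^{\,l'}$, and this equation has at most $l$ solutions. This is a contradiction.

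So $\omega$ has no zeros. If $\Sigma$ has genus $0$, then $\omega=dy$ or $\omega=dy/(\beta y)$ for a global coordinate $y$, and $F_A$ is $\CC(v)$ or $\CC(e^{\beta v})$. Otherwise $\Sigma$ has genus $1$, the form $\omega$ is holomorphic, and $r$ is an elliptic function of $v$.

\smallskip

{\em Step 4: elliptic functions do not occur.} Suppose that $r$ is elliptic, and let $\Gamma_0$ be the lattice of all its periods. For fixed $v\in U$, equation \eqref{ODE} is a linear ODE in $\zeta$ with $\Gamma_0$-periodic coefficients. Its leading coefficient is $r(v)-r(v-\zeta)$.

At $\zeta=0$ the coefficients are holomorphic and the leading one has a simple zero. This is a regular singular point, so $k$ converges. The exponents are $0,1,\dots,n-2$ and $-3/2$. There are $n-1$ independent holomorphic solutions, and together with $k$ they form a basis. So the local monodromy is $\operatorname{diag}(1,\dots,1,-1)$.

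Any point $\zeta_0\notin\Gamma_0$ is a regular point of \eqref{ODE} for a suitable $v\in U$. Hence the functions that satisfy \eqref{ODE} for all $v\in U$ can be continued along all paths in $\CC\setminus\Gamma_0$. By periodicity they form a local system on the once-punctured torus $(\CC\setminus\Gamma_0)/\Gamma_0$. Near $0$, its sections form an invariant subspace of the solution space above, and this subspace contains $k$. So the monodromy around the puncture has determinant $-1$. But a loop around the puncture is a commutator, so the determinant is $1$. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:H}
Either $H_A=0$, or $H_A=e^{\gamma v}F_A$ for some $\gamma\in\CC$.
\end{cor}

\begin{proof}
Let $0\ne\Phi\in H_A$. Since $L_{r\Phi}=(ArA^{-1})L_\Phi$, we have $H_A=\Phi F_A$. In particular $p:=\Phi'/\Phi\in F_A$. If $F_A=\CC$, we are done.

Otherwise, note that $F_A$ does not change when $B$ is shrunk, by Theorem~\ref{thm:field} and \eqref{tests}. Since $A$ and $\tA$ commute with translations, $\Phi(v+t)/\Phi(v)\in F_A$ for all small $t$. So $p(v+t)-p(v)$, as a meromorphic function on $\CC$, has only simple poles with integer residues. Taking $t$ generic, we see that the same is true of $p$. After dividing $\Phi$ by an element of $F_A$, we may assume that $p$ is entire.

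Then $\Phi(v+t)/\Phi(v)\in F_A$ has no zeros or poles in $\CC$. So it is a constant or a multiple of $e^{m\beta v}$ with $m\in\ZZ$. By continuity in $t$ we have $m=0$. Hence $p(v+t)=p(v)$ for all small $t$, and $p$ is constant.
\end{proof}

\section{Weakly nonlocal bihamiltonian DR hierarchies}\label{sec:class}

In this section we prove the classification. Consider two types of series $G(y)\in y^{1/2}(1+y^{-1}\CC[[y^{-1}]])$.

\smallskip

\noindent\underline{Type I}: $G(y)=y^{1/2}e^{\sigma(y)}$, where $\sigma$ is an odd series in $y^{-1}$ with rational derivative.

\smallskip

\noindent\underline{Type II}: for some $\beta\ne0$, $N\ge0$ and $a_j,b_j\in\CC$, with $\eta=y/\beta$,
\beq\label{typeII}
G(y)=\beta^{1/2}\,\frac{\Gamma(\eta+\frac12)}{\Gamma(\eta)}\prod_{j=1}^N\frac{\Gamma(\eta+\frac12+a_j)\,\Gamma(\eta+\frac12-a_j)}{\Gamma(\eta+\frac12+b_j)\,\Gamma(\eta+\frac12-b_j)}.
\eeq

\begin{thm}\label{thm:main}
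The DR hierarchy of $\{R.c^\triv_{g,n+1}\}$ has a weakly nonlocal Poisson structure if and only if
\beq\label{ham}
A(\alpha+\gamma)\tA(\alpha)\in\CC(\alpha)\quad\text{for some }\gamma\in\CC.
\eeq
These structures are then the operators $\cP_\Phi$ with $0\ne\Phi\in e^{\gamma v}F_A$, and any two of them are compatible. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item the hierarchy is weakly nonlocal bihamiltonian;
\item condition \eqref{ham} holds, and either $A'(\alpha)/A(\alpha)$ is rational or $A(\alpha+\beta)/A(\alpha)$ is rational for some $\beta\ne0$;
\item we have
\[
\alpha^{1/2}R(1/\alpha)=\rho(\alpha)\,G(\alpha-\gamma/2),
\]
where $\gamma\in\CC$, the function $\rho$ is rational with $\rho(\infty)=1$, and $G$ is of type~I or~II.
\end{enumerate}
If they hold, the space of weakly nonlocal Poisson structures is infinite-dimensional.
\end{thm}

\begin{proof}
A finite tail of a skew-adjoint operator can be written in the symmetric form \eqref{finiteL}. So by Lemma~\ref{lem:wnl} and Theorem~\ref{thm:poly}, the weakly nonlocal Poisson structures are the operators $\cP_\Phi$ with $0\ne\Phi\in H_A$, each on a suitable disk, and they are pairwise compatible. The first assertions now follow from Corollary~\ref{cor:H} and \eqref{tests}.

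Two independent structures exist if and only if $H_A\ne0$ and $F_A\ne\CC$. In that case $H_A$ is infinite-dimensional. By Theorem~\ref{thm:field} and \eqref{tests}, this proves that (1) and (2) are equivalent.

Write $A(y+\gamma/2)=y^{1/2}S(y)$. Then $A(\alpha+\gamma)\tA(\alpha)=yS(y)S(-y)$ with $y=\alpha+\gamma/2$. An even rational function with value $1$ at infinity has the form $\rho_0(y)\rho_0(-y)$, with $\rho_0$ rational and $\rho_0(\infty)=1$. So \eqref{ham} holds if and only if $S=\rho_0e^\sigma$ with $\sigma$ odd. Equivalently,
\[
A(\alpha)=\rho(\alpha)G(\alpha-\gamma/2),\qquad G(y)=y^{1/2}e^{\sigma(y)},\quad\sigma\text{ odd}.
\]
The remaining condition in (2) holds for $A$ if and only if it holds for $G$. The function $G'/G$ is rational exactly for type~I.

For the other alternative, let $G=y^{1/2}e^\sigma$ with $\sigma\in y^{-1}\CC[[y^{-1}]]$ arbitrary, and put $x=y+\beta/2$. Then
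\[
\frac{y\,G(y+\beta)}{G(y)}=\Bigl(x^2-\frac{\beta^2}4\Bigr)^{1/2}e^{\sigma(x+\beta/2)-\sigma(x-\beta/2)}.
\]
This series is odd in $x$ if and only if the even part of $\sigma$ is $\beta$-periodic, that is, if and only if $\sigma$ is odd. It is both odd and rational if and only if it has the form
\[
x\prod_{j=1}^N\frac{x^2-\beta^2a_j^2}{x^2-\beta^2b_j^2}.
\]
The unique solution of this difference equation is \eqref{typeII}. So (2) and (3) are equivalent.
\end{proof}

For a CohFT we have $R(z)R(-z)=1$, so $A\tA=\alpha$. In the proof above we can then take $\gamma=0$ and $\rho=1$. This gives the weakly nonlocal counterpart of \cite[Theorem~4.2]{BXY}.

\begin{cor}\label{cor:Hodge}
A Hodge hierarchy is weakly nonlocal bihamiltonian if and only if $R'(z)/R(z)$ is rational or $\alpha^{1/2}R(1/\alpha)$ is of type~II.
\end{cor}

For example, every Hodge hierarchy with finitely many nonzero $r_i$ is weakly nonlocal bihamiltonian. By \cite[Corollary~1.3]{HI}, Corollary~\ref{cor:Hodge} settles the question for all $\tau$-symmetric Hamiltonian perturbations of the RH hierarchy with nonzero dispersion.

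\medskip

Mumford's relation $\Lambda(p)\Lambda(-p)=1$ allows us to reduce any product of Chern polynomials of the Hodge bundle to the form in the next statement, unless the product is trivial.

\begin{cor}\label{cor:Lambda}
Let $m\ge1$ and $p_1,\dots,p_m\in\CC^*$, with $p_i+p_j\ne0$ for all $i,j$. The Hodge hierarchy of $\Lambda(p_1)\cdots\Lambda(p_m)$ is weakly nonlocal bihamiltonian if and only if
\[
m\text{ is odd},\qquad\sum_{i=1}^m\frac1{p_i}=0,\qquad\frac{p_i}{p_j}\in\QQ\quad\text{for all }i,j.
\]
\end{cor}

\begin{proof}
By Mumford's formula, $r_{2k-1}=\frac{B_{2k}}{2k(2k-1)}\sum_ip_i^{2k-1}$, where $B_{2k}$ are the Bernoulli numbers. The Borel transform $\alpha^{-j-1}\mapsto\zeta^j/j!$ sends $A'/A$ to
\[
\chi(\zeta)=\frac{1-m}2+\frac1\zeta\sum_i\frac1{p_i}-\sum_i\frac1{e^{p_i\zeta}-1}.
\]
If $A'/A$ is rational, then $\chi$ is entire. The quotient $A(\alpha+\beta)/A(\alpha)$ is rational if and only if $(e^{-\beta\zeta}-1)\chi(\zeta)$ is a finite integer combination of exponentials $e^{c\zeta}$.

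In each commensurability class of the $p_i$, choose an element $p$ of largest modulus. Only the terms with $p_i=p$ have a pole at $2\pi i/p$, so $\chi$ has a pole there. Hence $A'/A$ is not rational. If $A(\alpha+\beta)/A(\alpha)$ is rational, then $\beta/p\in\ZZ$ for each such $p$, so all the $p_i$ are commensurable with $\beta$.

Replacing $\beta$ by a multiple, we may assume that $\beta/p_i\in\ZZ$ for all $i$. Then each $(e^{-\beta\zeta}-1)/(e^{p_i\zeta}-1)$ is an integer combination of exponentials. The function $(e^{-\beta\zeta}-1)/\zeta$ is not a linear combination of exponentials. So the condition holds exactly when $\sum1/p_i=0$ and $(1-m)/2\in\ZZ$.
\end{proof}

\begin{exa}
The hierarchy of $\Lambda(p)$, which is equivalent to the intermediate long wave hierarchy, has no second weakly nonlocal structure. For $m=3$ and $\sum1/p_i=0$, the hierarchy is equivalent to the fractional Volterra hierarchy \cite{LYZZ}. It has a second structure exactly when $p_1/p_2$ is rational. By \cite{BXY}, a second local structure exists only for the triples $(2q,2q,-q)$.
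\end{exa}

\section{More on Mokhov--Ferapontov structures of the DR hierarchy}\label{sec:MF}

We now restrict to the tails that occur for the DP equation. Let $V$ be the space of functions $\Phi$ such that $\cP_\Phi$ is of MF type. Since $X_1=u_1$, this means that $(L_\Phi)_-=\kappa\p_v^{-1}$. By \eqref{expansion},
\beq\label{kappa}
\Phi''+8r_1\Phi'-16r_2\Phi=-8\kappa.
\eeq
In particular $\dim V\le3$.

\begin{thm}\label{thm:MF}
The DR hierarchy of $\{R.c^\triv_{g,n+1}\}$ is bihamiltonian with respect to operators of MF type if and only if $A(\alpha)=\alpha^{1/2}R(1/\alpha)$ belongs to one of the following families.
\begin{itemize}
\item[(a)] For $\beta_1,\beta_2\in\CC$ with $\delta:=\beta_1-\beta_2\ne0$,
\[
A(\alpha)=\delta^{1/2}\,\frac{\Gamma(\eta+\frac12)}{\Gamma(\eta)},\qquad\eta=\frac{\alpha-\beta_2/2}\delta.
\]
The operators $\cP_{e^{\beta_1v}}$ and $\cP_{e^{\beta_2v}}$ are local. For $\beta_1=\beta_2$, we take $A(\alpha)=(\alpha-\beta_1/2)^{1/2}$, and $\cP_{e^{\beta_1v}}$ and $\cP_{ve^{\beta_1v}}$ are local.
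\item[(b)] For $\beta\in\CC^*$ and $c\in\CC$,
\[
A(\alpha)=\beta^{1/2}\,\frac{\Gamma(\eta)\,\Gamma(\eta+\frac12)}{\Gamma(\eta+c)\,\Gamma(\eta-c)},\qquad\eta=\frac\alpha\beta.
\]
The operator $\cP_{e^{\beta v}}$ is local, and $\cP_1$ has the tail $-\beta^2c^2\,u_1\p_x^{-1}u_1$.
\item[(c)] $R(z)=e^{r_1z}$. The operator $\cP_1$ is local, and $\cP_v$ has the tail $-r_1u_1\p_x^{-1}u_1$.
\end{itemize}
Two independent local structures exist exactly in family {\rm(a)}. Three independent structures of MF type exist exactly for $R=1$ and in family {\rm(b)} with $c\in\{\pm\frac12,\pm\frac14\}$.
\end{thm}

\begin{proof}
We have $L_{\Phi'}=[\p_v,L_\Phi]$. So if $\Phi\in V$, then $\Phi'\in V$ and $\cP_{\Phi'}$ is local. If $\dim V\ge2$, then $V$ contains either two distinct exponentials or a pair $e^{\beta v}$, $ve^{\beta v}$. The same holds for the subspace of local structures. The conditions for exponentials are
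\beq\label{expcond}
\begin{aligned}
e^{\beta v}\in V&\iff A(\alpha+\beta)\tA(\alpha)=\alpha+\beta/2\qquad(\beta\ne0),\\
1\in V&\iff A(\alpha)\tA(\alpha)=\alpha+\kappa/\alpha.
\end{aligned}
\eeq
We will also use the following consequence of \eqref{defA}:
\beq\label{reflect}
\text{if}\quad\frac{A(\alpha+\delta)}{A(\alpha)}=g(\alpha),\quad\text{then}\quad\frac{\tA(\alpha+\delta)}{\tA(\alpha)}=\frac1{g(-\alpha-\delta)}.
\eeq

{\em Two local exponentials.} Dividing the conditions for $\beta_1$ and $\beta_2$ gives
\[
\frac{A(\alpha+\delta)}{A(\alpha)}=\frac{\alpha+\beta_1/2-\beta_2}{\alpha-\beta_2/2}.
\]
Its unique solution is (a). Conversely, for this solution \eqref{reflect} shows that the series $A(\alpha+\beta_2)\tA(\alpha)/(\alpha+\beta_2/2)$ is $\delta$-periodic. So it equals $1$, and the condition for $\beta_1$ follows from the difference equation.

{\em The exponentials $e^{\beta v}$ and $1$.} Dividing the two conditions \eqref{expcond} gives
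\beq\label{gb}
\frac{A(\alpha+\beta)}{A(\alpha)}=g_\beta(\alpha):=\frac{\alpha(\alpha+\beta/2)}{\alpha^2+\kappa}.
\eeq
Its unique solution is (b), with $\kappa=-\beta^2c^2$. Conversely, \eqref{reflect} shows that the series $A(\alpha)\tA(\alpha)/(\alpha+\kappa/\alpha)$ is $\beta$-periodic. So it equals $1$, and both conditions hold.

{\em The pair $e^{\beta v}$, $ve^{\beta v}$.} Here $\cP_{e^{\beta v}}$ is local, and
\[
L_{ve^{\beta v}}=e^{\beta v}\Bigl(v+\frac{A'(\p_v+\beta)}{A(\p_v+\beta)}\Bigr)\Bigl(\p_v+\frac\beta2\Bigr).
\]
For $\beta\ne0$, the tail must vanish, which gives $A=(\alpha-\beta/2)^{1/2}$. For $\beta=0$, we get $\alpha A'/A=\frac12+\kappa/\alpha$, so $R(z)=e^{-\kappa z}$. In both cases the converse is immediate. This proves the list and the assertion about local structures.

{\em Three structures.} If $\dim V=3$, then by \eqref{kappa} the space $V$ is the kernel of $\Pi(\p_v)$, where
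\beq\label{cubic}
\Pi(\beta):=\beta(\beta^2+8r_1\beta-16r_2).
\eeq
If $\Pi$ has a multiple root, then $v\in F_A$. So $F_A=\CC(v)$ and $V\subset e^{\gamma v}\CC(v)$, and all the roots are zero. Then $r_1=0$, and $R=1$ by the previous case. For $R=1$ we do have $V=\langle1,v,v^2\rangle$.

Suppose that the roots $0,\beta_1,\beta_2$ are distinct. Then \eqref{gb} holds for $\beta_1$ and $\beta_2$, with $\kappa=2r_2=-\beta_1\beta_2/8$. The compatibility condition $g_{\beta_1}(\alpha+\beta_2)g_{\beta_2}(\alpha)=g_{\beta_2}(\alpha+\beta_1)g_{\beta_1}(\alpha)$ says that
\[
(\alpha+\beta_2)\bigl(\alpha+\beta_2+\tfrac{\beta_1}2\bigr)\bigl(\alpha+\tfrac{\beta_2}2\bigr)\bigl((\alpha+\beta_1)^2+\kappa\bigr)
\]
is symmetric in $\beta_1,\beta_2$. At $\alpha=-(\beta_1+\beta_2)/2$ this expression is antisymmetric, so it vanishes. Hence $\kappa=-(\beta_1-\beta_2)^2/4$, which gives $(2\beta_1-\beta_2)(\beta_1-2\beta_2)=0$. Say $\beta_2=2\beta_1$. Then $\kappa=-\beta_1^2/4$, and we are in family (b) with $(\beta,c^2)=(\beta_1,\frac14)$ or $(2\beta_1,\frac1{16})$.

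Conversely, for $\kappa=-\beta^2/4$ we have $g_\beta(\alpha+\beta)g_\beta(\alpha)=g_{2\beta}(\alpha)$. So the parameters $(\beta,\frac12)$ and $(2\beta,\frac14)$ give the same series $A$, and $V=\langle1,e^{\beta v},e^{2\beta v}\rangle$.
\end{proof}

By \eqref{kappa}, the first two coefficients of $\log R$ in families (a) and (b) are
\[
\text{(a)}\quad r_1=-\frac{\beta_1+\beta_2}8,\quad r_2=-\frac{\beta_1\beta_2}{16};\qquad
\text{(b)}\quad r_1=-\frac{\beta(1+8c^2)}8,\quad r_2=-\frac{\beta^2c^2}2.
\]
So a member of the list is specified by $(r_1,r_2)$ together with two of the three roots of the cubic \eqref{cubic}. For generic $(r_1,r_2)$ there are three different hierarchies, one in family (a) and two in family (b). A member of family (b) with $c\notin\{0,\pm\frac14,\pm\frac12\}$ has only one local structure up to scale, and so lies outside the classification of \cite{BXY}.

\begin{rmk}
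Family (a) is the family predicted by \cite[Conjecture~5.1]{BXY}, and Theorem~\ref{thm:MF} contains that conjecture. Indeed, there is exactly one member for each $(r_1,r_2)$. By Stirling's series, each $r_k$ is a polynomial in $\beta_1,\beta_2$. It is symmetric by uniqueness, so it is a polynomial in $r_1,r_2$.
\end{rmk}

Let us look at three members of family (b).

\medskip

\underline{Example~1}: $c=0$. Both structures are local, and the CohFT is $\Lambda(2q)^2\Lambda(-q)$ with $\beta=-2q$.

\medskip

\underline{Example~2}: $c=\frac12$. There are three structures of MF type, and two of them are local. Here $r_1=-3\beta/8$ and $r_2=-\beta^2/8$. So $b_2=-200a_2^2/3$, which is the parabola associated with the CH equation in \cite{BXY}.

\medskip

\underline{Example~3}: $c=\frac16$, $\beta=-18$. Here $r_1=\frac{11}4$ and $r_2=-\frac92$. By the formulas of \cite[Section~3.1]{BXY}, the first Miura invariants are
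\[
c_4=\frac{r_1}{60}=\frac{11}{240},\qquad c_6=\frac{r_1^2}{210}+\frac{r_2}{1120}=\frac{43}{1344}.
\]
These are the values predicted for the DP hierarchy in \cite[Example~6.5]{BXY}. In the variable $m=e^{9u}$, the dispersionless limits of the two structures are
\[
81\,\p_x,\qquad81\Bigl(m^2\p_x+mm_x-\frac19m_x\p_x^{-1}m_x\Bigr).
\]
Up to constant factors, they are the dispersionless limits of the DP operators \eqref{DPops}. We do not prove here that this hierarchy is Miura equivalent to the DP hierarchy.

\begin{thebibliography}{99}

\bibitem{ABLR21} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, {\em Flat F-manifolds, F-CohFTs, and integrable hierarchies}, Comm. Math. Phys. 388 (2021).

\bibitem{ABLR23} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, {\em Semisimple flat F-manifolds in higher genus}, Comm. Math. Phys. 397 (2023).

\bibitem{BCMS} X. Blot, G. Carlet, D. Makris, S. Shadrin, {\em Triple Hodge integrals and constant Poisson brackets for rank-one Dubrovin--Zhang hierarchies}, arXiv:2608.00462.

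\bibitem{BLS} X. Blot, D. Lewa\'nski, S. Shadrin, {\em On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem{BSS} X. Blot, A. Sauvaget, S. Shadrin, {\em The master relation for polynomiality and equivalences of integrable systems}, Bull. Lond. Math. Soc. 57 (2025).

\bibitem{BGU} G. Borot, A. Giacchetto, G. Umer, {\em Symmetries of F-cohomological field theories and F-topological recursion}, arXiv:2406.06304.

\bibitem{BRR} G. Borot, S. Ragni, P. Rossi, {\em Reconstruction of F-cohomological field theories on moduli of compact type}, arXiv:2604.07270.

\bibitem{Bur} A. Buryak, {\em Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015).

\bibitem{BPS} A. Buryak, H. Posthuma, S. Shadrin, {\em A polynomial bracket for the Dubrovin--Zhang hierarchies}, J. Differential Geom. 92 (2012).

\bibitem{BR} A. Buryak, P. Rossi, {\em Deformations of the Riemann hierarchy and the geometry of $\oM_{g,n}$}, arXiv:2504.02079.

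\bibitem{BS} A. Buryak, S. Shadrin, {\em Tautological relations and integrable systems}, arXiv:2210.07552.

\bibitem{BXY} A. Buryak, J. Xu, D. Yang, {\em Bihamiltonian tests for integrable systems associated to rank-$1$ F-CohFTs}, arXiv:2601.13203.

\bibitem{DHH} A. Degasperis, D. D. Holm, A. N. W. Hone, {\em A new integrable equation with peakon solutions}, Theoret. and Math. Phys. 133 (2002).

\bibitem{DSK} A. De Sole, V. G. Kac, {\em Non-local Poisson structures and applications to the theory of integrable systems}, Jpn. J. Math. 8 (2013).

\bibitem{Dickey} L. A. Dickey, {\em Soliton equations and Hamiltonian systems}, 2nd ed., World Scientific, 2003.

\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang, {\em Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs}, Adv. Math. 293 (2016).

\bibitem{Fer} E. V. Ferapontov, {\em Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type}, Funct. Anal. Appl. 25 (1991).

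\bibitem{Giv} A. Givental, {\em Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004.

\bibitem{HI} F. Hern\'andez Iglesias, {\em A proof of the Hodge universality conjecture at nonzero dispersion}, arXiv:2609.11469.

\bibitem{HW} A. N. W. Hone, J. P. Wang, {\em Prolongation algebras and Hamiltonian operators for peakon equations}, Inverse Problems 19 (2003).

\bibitem{Kont} M. Kontsevich, {\em Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

\bibitem{LYZZ} S.-Q. Liu, D. Yang, Y. Zhang, C. Zhou, {\em The Hodge-FVH correspondence}, arXiv:1906.06860.

\bibitem{LZ} S.-Q. Liu, Y. Zhang, {\em On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. 57 (2006).

\bibitem{MN} A. Ya. Maltsev, S. P. Novikov, {\em On the local systems Hamiltonian in the weakly non-local Poisson brackets}, Physica D 156 (2001).

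\bibitem{MF} O. I. Mokhov, E. V. Ferapontov, {\em Non-local Hamiltonian operators of hydrodynamic type related to metrics of constant curvature}, Russian Math. Surveys 45 (1990).

\bibitem{Witten} E. Witten, {\em Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991).

\end{thebibliography}

\end{document}
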